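# Positive density of affine orbits: the borderline case of the Erdős–Graham problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_i(x)=a_ix+b_i$ be integer affine maps with $\sum 1/a_i=1$. Erdős and Graham asked when the orbits of the semigroup they generate have positive density. We prove that this happens if and only if the maps send some nonempty union of residue classes to pairwise disjoint subsets of itself. Equivalently, the orbit of an explicit finite set contains an infinite arithmetic progression. In particular, the density is zero whenever two slopes are coprime. For Klarner's sequence, generated by $2x$, $3x+2$ and $6x+3$, we show that the counting function has exact order $x/\sqrt{\log x}$.

## 1. Introduction

Let $f_i(x)=a_ix+b_i$ for $1\le i\le k$, with integers $a_i\ge2$ and $b_i\ge0$. Put $a^*=\max a_i$ and $b^*=\max b_i$. For a word $w=i_1\dots i_n$, possibly empty, write
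$$f_w=f_{i_1}\circ\dots\circ f_{i_n},\qquad f_w(x)=a_wx+b_w .$$
Then $0\le b_w\le b^*a_w$. The *orbit* of $B\subset\mathbb Z_{\ge0}$ is $\mathcal O(B)=\bigcup_w f_w(B)$. The system is *free* if distinct words give distinct maps, and *balanced* if $\sum 1/a_i=1$.

### Previous results

The study of the density of orbits, and of the arithmetic progressions they contain, goes back to Klarner and Rado [KR]. See [La] for the history.

Erdős proved that the orbit of a finite set has density zero if $\sum1/a_i<1$. An argument of Crampin and Hilton gives the same conclusion for balanced systems that are not free. Erdős and Graham [EG, pp. 22–23] posed the general density problem and singled out the balanced case. Klarner [K2] found six free systems with slopes $2,3,6$. One of them, $\{2x,3x+2,6x+3\}$, became a well-known problem of Guy [Gu].

The best results on balanced systems were the following.

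* The case of equal slopes is understood, by Klarner [K1] and by Konyagin, Protasov and Talambutsa [KPT].
* Shamazov and Talambutsa [ST] proved that orbits have positive density if the classes $f_i(\mathbb Z)$ partition $\mathbb Z$. For every free balanced system they proved $\#(\mathcal O(s)\cap[0,x])\gg x/(\log x)^{(k-1)/2}$.
* Kalmynin [Ka] recently proved that Klarner's six sequences have density zero, without a rate. He showed that positive lower density forces an absolutely continuous stationary measure on a product of rings $\mathbb Z_p$. He then excluded stationary measures with bounded density for a class of systems whose slopes involve two primes.

Thus no necessary and sufficient condition was known for general slopes. The counting function of Guy's example was known only to be $\gg x/\log x$ and $o(x)$.

### New results

**Theorem A.** *For a balanced system the following are equivalent.*

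1. *Some set of density zero has an orbit of positive upper density.*
2. *For every integer $s\ge0$, the orbit $\mathcal O(s)$ has positive lower density.*
3. *$\mathcal O(\{1,\dots,b^*\})$ contains an infinite arithmetic progression.*
4. *There is a nonempty union $U\subset\mathbb Z$ of residue classes, possibly infinitely many, such that $f_1(U),\dots,f_k(U)$ are pairwise disjoint subsets of $U$.*
5. *The stationary measure $\nu$ defined in Section 2 is absolutely continuous.*

*In all cases $\mathcal O(\{1,\dots,b^*\})$ has a natural density, and the infinite arithmetic progressions it contains cover it up to a set of density zero.*

The condition of [ST] is the case $U=\mathbb Z$ of (4), and it is not necessary. For example, the maps $4x$, $6x+c$, $12x+c$ with $c=1,3,5$ satisfy (4) when $U$ is the set of nonzero integers of even 2-adic valuation.

**Corollary B.** *If two slopes of a balanced system are coprime, then every set of density zero has an orbit of density zero.*

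This covers every system with slopes $2,3,6$. It places no restriction on the translations or on the number of primes.

**Theorem C.** *For the system $\{2x,\,3x+2,\,6x+3\}$ and every integer $s\ge 0$,*
$$\#(\mathcal O(s)\cap[0,x])\asymp_s \frac{x}{\sqrt{\log x}}\qquad(x\to\infty).$$

Theorem A is a structural characterization. We do not give an algorithm that decides condition (4).

### Method and credit

We start from the approach of Carvalho, Rodrigues and Varandas [CRV] to semigroups of expanding maps. One drives the semigroup by a Bernoulli measure on words, and studies counting problems through the averaged transfer operator and its stationary measure. Here the expanding maps are the $f_i^{-1}$ on a product of rings $\mathbb Z_p$. With weights $1/a_i$, the averaged operator $h\mapsto\sum_i\sum_{f_i(y)=x}h(y)$ counts representations of $x$. Its stationary measure is the one considered in [Ka].

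The main step is to show that the attractor has nonempty interior if it has positive measure. For Euclidean similarities this is Schief's theorem [Sc]. Our maps contract different $p$-adic directions at unrelated rates, and may be isometries in some, so pieces of the attractor can be arbitrarily eccentric. We control such pieces by a regularity theorem for projections of $\nu$.

That theorem combines arithmetic separation with superpolynomial Fourier decay, an idea from Tao's work on the Collatz map [Ta]. The use of renewal theory for Fourier decay follows Li and Sahlsten [LS]. The proof of Theorem C is independent of Theorem A. It is inspired by the duality for coalescing random walks [Ar], although our walks are not independent.

## 2. The stationary measure

From now on the system is balanced. Let $S$ be the set of primes dividing $a_1\cdots a_k$, and let $X=\prod_{p\in S}\mathbb Z_p$, with Haar probability measure $m$. A *modulus* is a positive integer whose prime factors lie in $S$. For a modulus $q$ we have $X/qX=\mathbb Z/q\mathbb Z$. For a positive rational $q$ put
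$$d(q)=\min_{p\in S}v_p(q).$$

Each $f_w$ is an injective open map of $X$, and $m(f_wE)=m(E)/a_w$. Define
$$K_n=\bigcup_{|w|=n}f_w(X),\qquad K=\bigcap_nK_n .$$
The sets $K_n$ are clopen and decreasing. The set $K$ is compact and satisfies $K=\bigcup_i f_i(K)$.

The set $K_n\cap\mathbb Z$ is periodic with density $m(K_n)$, and
$$\mathcal O(B)\subset K_n\cup\bigcup_{|w|<n}f_w(B).\tag{2.1}$$
Consequently,
$$\text{if }B\text{ has density zero, then }\mathcal O(B)\text{ has upper density at most }m(K).\tag{2.2}$$

Let $\omega=\omega_1\omega_2\dots$ have independent letters with $\mathbb P(\omega_n=i)=1/a_i$, and let $\omega|n$ be its prefix of length $n$. Put
$$\alpha_n=a_{\omega_n},\qquad A_n=\alpha_1\cdots\alpha_n,\qquad \chi_p=\mathbb E\,v_p(\alpha_1)>0,\qquad \chi=\mathbb E\log\alpha_1=\sum_{p\in S}\chi_p\log p .$$
Almost surely $d(A_n)\to\infty$, and we consider only such $\omega$. Then $f_{\omega|n}(x)$ converges, uniformly in $x\in X$, to
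$$Y(\omega)=\sum_{n\ge0}A_nb_{\omega_{n+1}}\in K .$$
Hence the law $\nu$ of $Y$ is the unique probability measure on $X$ with $\nu=\sum_i a_i^{-1}(f_i)_*\nu$.

Call two words *incomparable* if neither is a prefix of the other.

**Lemma 1.** *The measure $\nu$ is absolutely continuous if and only if $m(K)>0$. In that case $\nu=m|_K/m(K)$, the system is free, and $m(f_uK\cap f_vK)=0$ for incomparable $u,v$.*

*Proof.* Since $\nu(K)=1$, absolute continuity implies $m(K)>0$. Conversely, suppose $m(K)>0$. The sets $f_iK$ cover $K$ and their measures sum to $m(K)$, so their pairwise intersections are null. Thus $m|_K/m(K)$ is stationary and equals $\nu$.

The statement on incomparable words follows by cancelling their longest common prefix. Distinct words with the same slope are incomparable, so they define distinct maps. ∎

For a finite measure $\lambda$ on $X$ and a modulus $q$, put
$$E_q\lambda(x)=q\,\lambda(x+qX).$$
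We identify a function $h$ with the measure $h\,m$. We will use the strong differentiation theorem: for $h\in L^2(m)$,
$$E_qh(x)\to h(x)\quad\text{as }d(q)\to\infty,\quad\text{for almost every }x.\tag{2.3}$$
To see this, note that $\sup_q|E_qh|$ is dominated by a composition of $|S|$ Doob maximal operators, one for each coordinate. It is therefore bounded on $L^2$. Statement (2.3) is trivial for locally constant functions, and these are dense.

## 3. Regularity of the stationary measure

**Proposition 2.** *Suppose the system is free and its slopes are not all powers of one integer. Then there are measures $\nu_1\le\nu_2\le\dots\le\nu$ with $\nu_C(X)\to1$ such that, for all $C$ and $j$, the family*
$$\{E_q\nu_C:\ q\text{ a modulus},\ d(q)\le j\}$$
*is equicontinuous on $X$.*

Within this section we replace the generators by the words of length two. This preserves $X$, $\nu$ and the hypotheses. The maps $f_1f_2$ and $f_2f_1$ are distinct and have the same slope. After relabelling, we may therefore assume
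$$a_1=a_2,\qquad D:=b_1-b_2\ne0 .$$

The characters of $X$ are $x\mapsto e(\xi x)$, where $\xi\in\mathbb Q/\mathbb Z$ has order a modulus and $e(y)=e^{2\pi iy}$. Put
$$\widehat\lambda(\xi)=\int e(-\xi x)\,d\lambda(x),\qquad \Delta_q\lambda(x)=\sum_{\operatorname{ord}\xi=q}\widehat\lambda(\xi)e(\xi x).$$
Then $E_q=\sum_{r\mid q}\Delta_r$.

Fix $p\in S$ and $j\ge0$. Let $Q$ be the set of moduli $q$ with $v_p(q)\le j$. It is closed under taking divisors. Define
$$t(q)=\max_{\ell\in S}\frac{v_\ell(q)}{\chi_\ell},\qquad \theta=\frac{\chi_p\log p}{2\chi}\in(0,\tfrac12).$$
Then
$$\log q\le(1-2\theta)\chi\,t(q)+j\log p\qquad(q\in Q).\tag{3.1}$$
So $A_n$ typically exceeds $q$ in size well before it becomes divisible by $q$. The proof rests on this gap. Implied constants below may depend on the system, on $p$ and $j$, and later on $C$.

### 3.1. Fourier decay

Let $\|y\|$ be the distance from $y$ to $\mathbb Z$. Define
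$$\Pi_n(y)=\prod_{0\le i<n}\Big(1-\tfrac1k\,\mathbf 1_{\{\alpha_{i+1}=a_1\}}\|A_iy\|^2\Big),\qquad \Phi(\xi)=\mathbb E\,\Pi_\infty(D\xi).$$

Condition on the sequence of slopes $(\alpha_n)$. The terms of the series for $Y$ are then independent, and each letter is uniform among the letters of the prescribed slope. If $\alpha_{i+1}=a_1$, the Fourier transform of the $i$-th term has absolute value at most
$$1-\tfrac2k\big(1-|\cos\pi DA_i\xi|\big)\le1-\tfrac1k\|DA_i\xi\|^2 .$$
Hence, for every event $G$ that depends only on the slopes,
$$\big|\mathbb E[e(-\xi Y)\mathbf 1_G]\big|\le\Phi(\xi).\tag{3.2}$$

**Lemma 3.** *Let $M(t)=\sup\{\Phi(\xi):\operatorname{ord}\xi\in Q,\ t(\operatorname{ord}\xi)\ge t\}$. Then $M(t)=O_R(t^{-R})$ for every $R>0$.*

*Proof.* Fix $\varepsilon>0$, and put $P_L(y)=\mathbb E\,\Pi_L(y)$. This function is continuous, even and 1-periodic.

*Step 1: $P_L(y)\to0$ as $L\to\infty$, for irrational $y$.* If $0<\|x\|<1/(2a^*)$, then $\|a_ix\|=a_i\|x\|$ for every $i$. Hence $\|A_iy\|\ge1/(2a^*)$ for infinitely many $i$. The successive such $i$ are stopping times, so almost surely infinitely many of them have $\alpha_{i+1}=a_1$. Thus $\Pi_\infty(y)=0$ almost surely.

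*Step 2: renewal.* By the hypothesis on the slopes, the random walk $\log A_n$ is non-arithmetic. Its steps are positive and bounded. For $0<u<1$ let $\tau(u)=\min\{n:uA_n>1\}$. By the renewal theorem for the overshoot [Fe, Ch. XI], $uA_{\tau(u)}$ converges in distribution, as $u\to0$, to a random variable with a density. By Step 1 we can choose $L$, and then $\delta\in(0,\frac12)$, such that
$$\mathbb E\,P_L(uA_{\tau(u)})<\varepsilon\qquad(0<u<\delta).\tag{3.3}$$
Choose also $L'$ with $(1-\delta^2/(ka_1))^{L'}<\varepsilon$.

*Step 3: a gain in one block.* Let $\xi$ have order $q\in Q$, and put $t=t(q)$, $y=D\xi$ and $n=\lfloor(1-\theta)t\rfloor$. We claim that
$$\mathbb E\,\Pi_n(y)\le3\varepsilon\qquad\text{if }t\ge t_0(\varepsilon).\tag{3.4}$$

Let $\sigma=\min\{i\ge0:\|A_iy\|<\delta\}$. By the choice of $L'$, the event $\{\sigma\ge L'\}$ contributes at most $\varepsilon$.

Suppose $\sigma<L'$, and put $u=\|A_\sigma y\|$. For large $t$ we have $q\nmid DA_\sigma$, so $1/q\le u<\delta$. Let $\sigma'$ be the first $i\ge\sigma$ with $uA_i/A_\sigma>1$. Then $A_{\sigma'}y\equiv\pm uA_{\sigma'}/A_\sigma \pmod 1$. The strong Markov property and (3.3) give
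$$\mathbb E\big[\Pi_{\sigma'+L}(y)\mathbf 1_{\{\sigma<L'\}}\big]\le\varepsilon .$$

On $\{\sigma<L'\}$ we have $\sigma'+L\le n$ whenever $A_{n-L}>q\,(a^*)^{L'}$. By (3.1) and the law of large numbers, the probability of this last inequality tends to 1 as $t\to\infty$, uniformly in $\xi$. Since $\Pi_n$ is non-increasing in $n$, (3.4) follows.

*Step 4: iteration.* The Markov property gives
$$\Phi(\xi)=\mathbb E[\Pi_n(D\xi)\,\Phi(A_n\xi)].$$
The order of $A_n\xi$ is $q/\gcd(q,A_n)\in Q$. Let $\ell$ attain the maximum defining $t(q)$. By Hoeffding's inequality, $v_\ell(A_n)\le(1-\theta/2)\chi_\ell t$ outside an event of probability at most $e^{-ct}$, with $c>0$. Outside that event, $t(\operatorname{ord}A_n\xi)\ge\theta t/2$. Since $M$ is non-increasing, we obtain
$$M(t)\le3\varepsilon M(\theta t/2)+e^{-ct}\qquad(t\ge t_0(\varepsilon)).$$

Choose $\varepsilon$ with $3\varepsilon(2/\theta)^R\le\frac12$. The locally bounded function $F(t)=t^RM(t)$ then satisfies $F(t)\le\frac12F(\theta t/2)+O_R(1)$ for large $t$. Hence it is bounded. ∎

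### 3.2. Proof of Proposition 2

Let $G_C$ be the event
$$|v_\ell(A_n)-n\chi_\ell|\le Cn^{2/3}\qquad\text{for all }n\ge1,\ \ell\in S,$$
and put $\nu_C(\cdot)=\mathbb P(\{Y\in\cdot\}\cap G_C)$. Hoeffding's inequality gives $\mathbb P(G_C)\to1$ as $C\to\infty$. We will prove
$$\sum_{q\in Q}\|\Delta_q\nu_C\|_\infty<\infty.\tag{3.5}$$
This suffices. Indeed, each $\Delta_r\nu_C$ is locally constant, so (3.5) makes $\{E_q\nu_C:q\in Q\}$ equicontinuous, and there are only finitely many choices of $p$.

Let $q\in Q$ with $t=t(q)$ large. Put $n_1=\lfloor(1-\theta)t\rfloor$ and $n_2=\lfloor(1-\theta^2)t\rfloor$. Partition $G_C$ according to the values of
$$\gamma_1=A_{n_1},\qquad\gamma_2=A_{n_2}/A_{n_1}.$$
There are $O(t^{2|S|})$ nonempty parts. Fix one, and put $q_1=q/\gcd(q,\gamma_1)$ and $q_2=q_1/\gcd(q_1,\gamma_2)$. By the definition of $G_C$, the following hold up to errors $O(t^{2/3})$:
$$t(q_1)=\theta t,\qquad t(q_2)=\theta^2t,\qquad\log\gamma_1=(1-\theta)\chi t,\qquad\log\gamma_2=(1-\theta)\chi\theta t .$$
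Applying (3.1) to $q$ and $q_1$, we find for large $t$ that
$$\gamma_1\ge q,\qquad\gamma_2\ge q_1,\qquad t(q_2)\ge\theta^2t/2.\tag{3.6}$$

Once $\gamma_1$ and $\gamma_2$ are fixed, $G_C$ imposes separate conditions on the first $n_1$ letters, the next $n_2-n_1$ letters, and the remaining letters. These conditions involve only slopes. So our part contributes to $\nu_C$ a measure of the form
$$\lambda=\mu_1*(\gamma_1\cdot\lambda_1),\qquad\lambda_1=\mu_2*(\gamma_2\cdot\lambda_2).$$
Here $\gamma\,\cdot$ denotes push-forward under multiplication by $\gamma$, and $\mu_i=\gamma_i^{-1}\sum_{w\in W_i}\delta_{b_w}$ for a set $W_i$ of words of slope $\gamma_i$. By (3.2), $|\widehat\lambda_2|\le\Phi$.

By freeness, the numbers $b_w$ with $w\in W_i$ are distinct integers in $[0,b^*\gamma_i]$. A residue class modulo $r$ contains at most $b^*\gamma_i/r+1$ of them. Hence
$$\|E_r\mu_i\|_\infty\le C_0:=b^*+1\qquad\text{for every modulus }r\le\gamma_i.\tag{3.7}$$
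Parseval's identity, (3.6) and (3.7) now give
$$\|\Delta_{q_1}\lambda_1\|_2^2=\sum_{\operatorname{ord}\xi=q_1}|\widehat\mu_2(\xi)|^2|\widehat\lambda_2(\gamma_2\xi)|^2\le C_0^2\,M(\theta^2t/2)^2 .$$

Let $\varrho$ be the signed measure with density $\Delta_{q_1}\lambda_1$. Its total variation is at most $C_0M(\theta^2t/2)$. If $\xi$ has order $q$, then $\gamma_1\xi$ has order $q_1$. Comparing Fourier coefficients therefore gives
$$\Delta_q\lambda=(\Delta_q\mu_1)*(\gamma_1\cdot\varrho).$$
By Möbius inversion, $\Delta_q$ is a signed sum of at most $2^{|S|}$ operators $E_r$ with $r\mid q$. Thus $\|\Delta_q\mu_1\|_\infty\le2^{|S|}C_0$, and so $\|\Delta_q\lambda\|_\infty\le 2^{|S|}C_0^2M(\theta^2t/2)$. Summing over the parts,
$$\|\Delta_q\nu_C\|_\infty\ll t^{2|S|}M(\theta^2t/2).$$
There are $O(T^{|S|})$ moduli with $t(q)\le T$, so Lemma 3 gives (3.5). ∎

## 4. Positive measure implies interior

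**Theorem 4.** *If $m(K)>0$, then almost every point of $K$ is an interior point of $K$.*

*Proof.* Put $\kappa=m(K)$ and $H=\max_{p,i}v_p(a_i)$. Let $\Gamma$ be the multiplicative group generated by the slopes. We first show that almost every $z\in K$ has an open neighbourhood $V$ and an integer $J\ge1$ such that
$$E_q\mathbf 1_K(y)>1-\kappa\qquad\text{for all }y\in V\text{ and all }q\in\Gamma\text{ with }J\le d(q)\le J+H.\tag{4.1}$$
Every such $q$ is a modulus.

If the slopes are all powers of one integer, only finitely many $q$ occur for each $J$. Then (4.1) follows from (2.3), since each $E_q\mathbf 1_K$ is locally constant.

Otherwise Proposition 2 applies, because the system is free by Lemma 1. The measures $\kappa\nu_C$ have densities $h_C$ that increase to $\mathbf 1_K$ almost everywhere. By (2.3), for almost every $z\in K$ there are $C$ and $J\ge1$ such that $E_qh_C(z)>1-\kappa/2$ whenever $d(q)\ge J$. Equicontinuity and the inequality $h_C\le\mathbf 1_K$ give (4.1).

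We now show that (4.1) forces $V\subset K$. Suppose not. Then $V\setminus K$ is open and nonempty, so it has positive measure. By (2.3) and Lemma 1, almost surely
$$m\{y\in X:f_{\omega|n}(y)\in K\}=E_{A_n}\mathbf 1_K(Y)\longrightarrow1 .$$
Hence there is a word $u$ such that $f_u(V\setminus K)\cap K$ has positive Haar measure, and therefore positive $\nu$-measure. So we can choose $y\in V\setminus K$ and a sequence $\omega$ with $d(A_n)\to\infty$ such that
$$f_u(y)=Y(\omega).$$

The integers $d(A_n/a_u)$ start at a value at most $0$, tend to infinity, and increase by at most $H$ at each step. Choose $n$ so that $q=A_n/a_u$ satisfies $J\le d(q)\le J+H$, and let $v=\omega|n$.

The word $v$ is not a prefix of $u$, because $a_v>a_u$. The word $u$ is not a prefix of $v$, because otherwise $y$ would be the value of $Y$ at a shift of $\omega$, and would lie in $K$. By Lemma 1, $f_vK\cap f_uK$ is null.

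Now $f_v(X)=f_u(y)+a_vX=f_u(y+qX)$. Hence $f_u^{-1}(f_vK)$ is a subset of $y+qX$, has measure $\kappa/q$, and meets $K$ in a null set. It follows that $E_q\mathbf 1_K(y)\le1-\kappa$, contradicting (4.1). ∎

### Proof of Theorem A

We show that each condition is equivalent to $m(K)>0$. For (5) this is Lemma 1.

Conditions (2) and (3) each imply (1), and (1) implies $m(K)>0$ by (2.2). Suppose (4) holds, and let $P\subset U$ be a residue class. The classes $f_w(P)$ with $|w|=n$ are pairwise disjoint, lie in $K_n$, and have total density equal to that of $P$. So $m(K)$ is at least the density of $P$.

Conversely, assume $m(K)>0$, and let $K^\circ$ be the interior of $K$. By Theorem 4, $m(K^\circ)=m(K)$. The sets $f_i(K^\circ)$ are open subsets of $K^\circ$. Their pairwise intersections are open and null, hence empty. Thus $U=K^\circ\cap\mathbb Z$ satisfies (4).

Let $x\in K$ be an integer with $x>b^*$. Then $x=f_i(y)$ for some $i$ and $y\in K$. Since $X/a_iX=\mathbb Z/a_i\mathbb Z$, the point $y$ is an integer, and $0<y<x$. By descent,
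$$K\cap\mathbb Z_{>0}\subset\mathcal O(\{1,\dots,b^*\}),$$
which proves (3).

The set $U\cap\mathbb Z_{>0}$ is a union of infinite progressions, and its lower density is at least $m(K^\circ)=m(K)$. Together with (2.2), this proves the last assertion of the theorem, with density $m(K)$. When $m(K)=0$, that assertion is immediate from (2.2).

It remains to prove (2). Choose $\omega$ with $Y(\omega)\in K^\circ$. A long enough prefix $u$ of $\omega$ satisfies $f_u(X)\subset K^\circ$. Freeness gives $b^*>0$, so $\mathcal O(s)$ contains a positive integer. Applying $f_u$, we find a positive integer $s'\in\mathcal O(s)\cap U$.

The map $w\mapsto f_w(s')$ is injective. For incomparable words this follows from (4). For comparable words it follows from $f_v(s')>s'$ for nonempty $v$.

For $T>1$, consider the words $w$ with $a_w\ge T$ whose proper prefixes all have slope less than $T$. Every infinite word has exactly one such prefix. So $\sum1/a_w=1$ over these words, and there are at least $T$ of them. Each satisfies $f_w(s')\le a^*T(s'+b^*)$. This proves (2). ∎

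## 5. Coprime slopes: proof of Corollary B

Let $f,g$ be generators with coprime slopes $a,a'$. By (2.2) it suffices to show that $m(K)=0$. Suppose not. By Section 4, $K^\circ$ is nonempty, and $f(K^\circ)$ and $g(K^\circ)$ are disjoint subsets of it.

Write $X=X_1\times X_2\times X_3$, where the factors correspond to the primes dividing $a$, those dividing $a'$, and the rest. The factor $X_3$ may be a point. A *box* in a product of these factors is a coset of an open subgroup.

The rational fixed points $z_f,z_g$ of $f,g$ are distinct, since $f$ and $g$ do not commute. They define points $z_f\in X_1$ and $z_g\in X_2$. On $X_1$, the iterates of $f$ converge uniformly to $z_f$. On $X_2\times X_3$, the map $f$ is a bijection that permutes each finite quotient. So $f^{n!}$ maps any given box there onto itself for large $n$. The symmetric statements hold for $g$.

Let $R$ be the projection of $K^\circ$ to $X_3$, and define the open subsets
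$$R_f=\{r:(x_1,z_g,r)\in K^\circ\text{ for some }x_1\},\qquad R_g=\{r:(z_f,x_2,r)\in K^\circ\text{ for some }x_2\}.$$

We claim that $R_f$ is dense in $R$. Let $W$ be the projection of $K^\circ$ to $X_2\times X_3$. It is open and $f(W)\subset W$. Since every box is periodic under $f$, in fact $f(W)=W$.

Let $N\subset R$ be a box, and choose $h\ge1$ with $f^h(N)=N$. Applying $g^{n!}$ to points of $K^\circ$ and letting $n\to\infty$ shows that $\{z_g\}\times N\subset\overline W$. Hence $Z\times N\subset\overline W$, where $Z$ is the closure in $X_2$ of the points
$$f^{hn}(z_g)=z_f+a^{hn}(z_g-z_f),\qquad n\ge0 .$$

The set $Z$ is open. Indeed, some power $c>1$ of $a^h$ is congruent to $1$ modulo $4a'$, and the powers of $c$ are dense in the open group $\prod_{p\mid a'}(1+(c-1)\mathbb Z_p)$. Therefore $W$ meets $Z\times N$, and so contains a point $(f^{hn}(z_g),r)$ with $r\in N$. Applying $f^{-hn}$ shows that $R_f$ meets $N$. This proves the claim.

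By symmetry $R_g$ is also dense in $R$, so $R_f\cap R_g\ne\emptyset$. Hence $K^\circ$ contains boxes
$$B_1\times N_2\times N_3\qquad\text{and}\qquad N_1\times B_2\times N_3,$$
with $z_f\in N_1$ and $z_g\in N_2$. For large $n$, the map $f^{n!}$ sends the first onto $B_1'\times N_2\times N_3$ with $B_1'\subset N_1$. Likewise $g^{n!}$ sends the second onto $N_1\times B_2'\times N_3$ with $B_2'\subset N_2$. These images intersect, contradicting $f(K^\circ)\cap g(K^\circ)=\emptyset$. ∎

## 6. Klarner's sequence: proof of Theorem C

Now the system is $\{2x,3x+2,6x+3\}$, and $X=\mathbb Z_2\times\mathbb Z_3$. The system is free [K2]: the three inverse maps send $(-1,0)$ to disjoint subintervals of itself.

### 6.1. The lower bound

Let $\tau=\min\{n:A_n\ge T\}$, so that $\tau=O(\log T)$ and $T\le A_\tau<6T$. The random walk $v_2(A_n)-(\chi_2/\chi)\log A_n$ is centred with bounded steps. Its second moment at time $\tau$ is therefore $O(\log T)$.

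So with probability at least $\frac12$, the integer $v_2(A_\tau)$ lies in a fixed interval of length $O(\sqrt{\log T})$. Each value of $v_2(A_\tau)$ allows at most two values of $A_\tau$. Hence some $\gamma\in[T,6T)$ has $\mathbb P(A_\tau=\gamma)\gg(\log T)^{-1/2}$.

It follows that $\gg T/\sqrt{\log T}$ words have slope $\gamma$. Their values $f_w(s)$ are distinct by freeness, and are at most $6T(s+3)$. This proves the lower bound.

### 6.2. Two boundary walks

For the upper bound it suffices to prove
$$m(K_n)=O(n^{-1/2}).\tag{6.1}$$
Indeed, $K_n\cap\mathbb Z$ has period $6^n$. By (2.1), the counting function is at most $m(K_n)(x+6^n)+3^n$, and we take $n=\lfloor\log_6x\rfloor$.

From now on, probabilities refer to a Haar-distributed $z\in X$. For $i,j\ge0$ put
$$N(i,j)=\frac{z-(z\bmod 2^i3^j)}{2^i3^j}\in X,$$
using least non-negative residues. We call $i$ the column and $j$ the row. Let $\varepsilon(i,j)$, $\delta(i,j)$ and $c(i,j)$ be the residues of $N(i,j)$ modulo $2$, $3$ and $6$. Then
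$$c(i,j)=2\delta(i+1,j)+\varepsilon(i,j)=3\varepsilon(i,j+1)+\delta(i,j).\tag{6.2}$$

If $z\in f_w(X)$, the successive preimages of $z$ along $w$ are the values of $N$ along a lattice path from $(0,0)$. A step $(1,0)$ requires $c$ to be even at its starting site. A step $(0,1)$ requires $\delta=2$ there, and a step $(1,1)$ requires $c=3$. Call such steps and paths *admissible*.

Define a walk with two states, H and V, as follows.

* In state H at $(i,j)$, it reads $\varepsilon(i,j)$ and moves to $(i+1,j)$. It switches to V exactly when the digit read is $1$.
* In state V at $(i,j)$, it reads $\delta(i,j)$ and moves to $(i,j+1)$. It switches to H exactly when the digit read is not $2$.

The *lower walk* starts at $(0,0)$ in state H. The *upper walk* starts there in state V. Let $L_i$ and $L_i'$ be the rows in which they read the $\varepsilon$-digit of column $i$. We write $\ell_i$ for either $L_i$ or $L_i'$.

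Whether a walk arrives at $(i,j)$, and its history until then, are determined by $z\bmod2^i3^j$. Given this residue, $N(i,j)$ is Haar distributed. So each walk, taken separately, reads a fresh uniform digit at every step.

Let $G$ have the law $\mathbb P(G=h)=2\cdot3^{-h}$ for $h\ge1$. The increments of $(\ell_i)$ are independent. Each is $0$ with probability $\frac12$, and otherwise has the law of $G$, so its mean is $\frac34$. We have $L_0=0$, and $L_n'$ has the law of $L_n+G$ with $G$ independent of $L_n$.

Each walk has the following three properties.

* **(P1)** If $\ell_i\le j<\ell_{i+1}$, then $c(i,j)$ is odd, and it equals $5$ unless $j=\ell_{i+1}-1$.
* **(P2)** If $\ell_{i+1}=\ell_i\ge1$, then $c(i,\ell_i-1)\le2$.
* **(P3)** If $\ell_i\ge1$, then $\delta(i,\ell_i-1)\ne2$.

For (P1), start from $\varepsilon(i,\ell_i)=1$ and use induction on $j$. By (6.2), if $\varepsilon(i,j)=1$ and $\delta(i+1,j)=2$, then $c(i,j)=5$ and $\varepsilon(i,j+1)=1$. Property (P2) follows from $\varepsilon(i,\ell_i)=0$ and (6.2). For (P3), either the walk left state V by reading this digit, or $\ell_i=\ell_{i-1}$, in which case (P2) and (6.2) apply.

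No admissible step from $(i,j)$ changes whether the current site lies in $\{(i,j):j\ge\ell_i\}$:

* A horizontal step would need $\ell_i\le j<\ell_{i+1}$, which (P1) excludes.
* A vertical step would need $j=\ell_i-1$, which (P3) excludes.
* A diagonal step would need $\ell_i\le j<\ell_{i+1}-1$ or $j+1=\ell_i=\ell_{i+1}$, which (P1) and (P2) exclude.

Since $L_0=0<L_0'$, every site $(i,j)$ of an admissible path satisfies $L_i\le j<L_i'$.

By (P3), $c(i,L_i'-1)\ne5$. Applying (P1) to the lower walk gives
$$L_i<L_i'\ \Longrightarrow\ L_{i+1}\le L_i'.\tag{6.3}$$
If $L_i=L_i'$, the walks coincide from then on. Thus $D_i=L_i'-L_i$ is non-negative, and $\rho_i=\mathbb P(D_i>0)$ is non-increasing. Also $\rho_i>0$, since $\mathbb ED_i=\mathbb EG>0$.

An admissible path with $2n$ steps either visits column $n$, or ends in an earlier column above row $n$. By Chebyshev's inequality,
$$m(K_{2n})\le\rho_n+\mathbb P(L_n'>n)=\rho_n+O(1/n).$$
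So (6.1) follows from the two estimates
$$\frac{(n-1)\rho_n}{16}\le\mathbb ED_n^2\qquad\text{and}\qquad\mathbb ED_n^2=O(\sqrt n).\tag{6.4}$$

### 6.3. The upper estimate in (6.4)

Put $p_j=\mathbb P(L_n\le j<L_n')$. Because $L_n\le L_n'$, this depends only on the two marginal laws:
$$p_j=\mathbb P(L_n\le j)-\mathbb P(L_n'\le j)=\mathbb P(L_n\le j<L_n+G).$$
Let $w_j=1+(j-3n/4)^2/n$. Since $\operatorname{Var}L_n=O(n)$ and $G$ has all moments, $\sum_jp_jw_j=O(1)$. Also $\sum_j1/w_j=O(\sqrt n)$.

Write $D_n=\sum_j\mathbf 1_{\{L_n\le j<L'_n\}}$. The inequalities of Minkowski and Cauchy–Schwarz give
$$\mathbb ED_n^2\le\Big(\sum_j\sqrt{p_j}\Big)^2\le\Big(\sum_jp_jw_j\Big)\Big(\sum_j\frac1{w_j}\Big)=O(\sqrt n).$$

### 6.4. The lower estimate in (6.4)

We use a column filtration and a row filtration:
$$\mathcal F_i=\sigma(z\bmod2^i3^j:\ j\ge0),\qquad\mathcal G_j=\sigma(z\bmod2^i3^j:\ i\ge0).$$
By the Chinese remainder theorem, $\varepsilon(i,j)$ is uniform given $\mathcal F_i$, and $\delta(i,j)$ is uniform given $\mathcal G_j$. For either walk, $\ell_i$ is $\mathcal F_i$-measurable. The column in which it reads the $\delta$-digit of row $j$ is $\mathcal G_j$-measurable. That column is at most $n$ exactly when $j<\ell_n$, so $\{j<\ell_n\}\in\mathcal G_j$.

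For the lower walk, put
$$g_i=\varepsilon(i,L_i)-\tfrac12,\qquad r_j=\mathbf 1_{\{\text{the }\delta\text{-digit read in row }j\text{ is }2\}}-\tfrac13 .$$
Define $g_i'$ and $r_j'$ in the same way for the upper walk. Then $g_i,g_i'$ are $\mathcal F_{i+1}$-measurable with mean zero given $\mathcal F_i$. Similarly, $r_j,r_j'$ have mean zero given $\mathcal G_j$.

Counting the switches between H and V gives
$$\sum_{i<n}(g_i+\tfrac12)=\sum_{j<L_n}(\tfrac23-r_j),\qquad1+\sum_{i<n}(g_i'+\tfrac12)=\sum_{j<L_n'}(\tfrac23-r_j').$$
Subtracting,
$$\tfrac23D_n=1+\sum_{i<n}(g_i'-g_i)+\sum_{j<L_n'}r_j'-\sum_{j<L_n}r_j.\tag{6.5}$$

We test (6.5) against $\eta_i=g_i\mathbf 1_{\{D_i>0\}}$ for $i<n$. These are martingale differences for $(\mathcal F_i)$, hence orthogonal, and $\mathbb E\eta_i^2=\rho_i/4$.

*Each $\eta_i$ is orthogonal to both row sums.* Let $R_j$ denote $r_j\mathbf 1_{\{j<L_n\}}$ or $r_j'\mathbf 1_{\{j<L_n'\}}$, so that $\mathbb E(R_j\mid\mathcal G_j)=0$. The variable
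$$\eta_i\mathbf 1_{\{L_i\le j\}}=\sum_{h\le j}\mathbf 1_{\{L_i=h,\ L_i'\ne h\}}\big(\varepsilon(i,h)-\tfrac12\big)$$
is $\mathcal G_j$-measurable, so it is orthogonal to $R_j$.

On $\{L_i>j\}$, both walks read row $j$ in columns at most $i$. So $R_j\mathbf 1_{\{L_i>j\}}$ is $\mathcal F_i$-measurable, and is orthogonal to $\eta_i$. Adding the two cases gives $\mathbb E[\eta_iR_j]=0$. We may sum over $j$ because $\mathbb EL_n'<\infty$.

In (6.5), only the $i$-th column term therefore contributes. Since $D_i=0$ implies $g_i=g_i'$, we obtain
$$\mathbb E[\eta_iD_n]=\tfrac32\,\mathbb E[\eta_i(g_i'-g_i)]=-\tfrac34\,\mathbb P(g_i\ne g_i').\tag{6.6}$$

*The walks often read different digits.* We claim that
$$\mathbb P(g_{i+1}\ne g_{i+1}')\ge\rho_i/6.\tag{6.7}$$
By (6.2) modulo 2, we have $g_{i+1}\ne g'_{i+1}$ exactly when
$$\sum_{L_{i+1}\le h<L_{i+1}'}\delta(i+1,h)\quad\text{is odd}.$$

Condition on $\{L_i<L_i'=j\}$, an event determined by $z\bmod2^i3^j$. With probability $\frac12$ we have $\varepsilon(i,j)=1$, and the upper walk next reads $\delta(i+1,j)$. By (6.3), $L_{i+1}\le j$. So $L_{i+1}$ and all the digits $\delta(i+1,h)$ with $h<j$ are determined by $z\bmod2^{i+1}3^j$.

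Given that residue, $\delta(i+1,j)$ is uniform on $\{0,1,2\}$. Both values $0$ and $1$ give $L_{i+1}'=j+1$, and exactly one of them makes the sum odd. This proves (6.7).

By (6.6), (6.7) and monotonicity, $|\mathbb E[\eta_iD_n]|\ge\rho_i/8$ for $1\le i<n$. Bessel's inequality now gives
$$\mathbb ED_n^2\ge\sum_{i=1}^{n-1}\frac{(\rho_i/8)^2}{\rho_i/4}\ge\frac{(n-1)\rho_n}{16}.$$
This proves (6.4) and completes the proof of Theorem C. ∎
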